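\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\def\C{\mathbb C}\def\N{\mathbb N}\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\H{\mathcal H}\def\O{\mathcal O}\def\U{\mathsf U}\def\e{\mathrm e}\def\r{\mathrm r}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\diag}{diag}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum walks with an anisotropic coin:\\ the sharp threshold for singular spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional quantum walks whose coin has a limit at each end of the line. Suppose that the deviations of the coin from its limit, sorted by size, are at most $c/n$, their positions being arbitrary. We show that the walk is purely absolutely continuous where the group velocity exceeds $2c$, and that singular continuous spectrum and dense eigenvalues can occur where it is less than $2c$. For deviations in $\ell^p$ with $p<2$, we obtain a necessary and sufficient condition on their sizes for the absence of singular continuous spectrum. We also exclude singular continuous spectrum when the increments of the coin are $O(1/|x|)$, and we show that this rate is optimal.
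\end{abstract}

\section{Introduction}

A discrete-time quantum walk on $\Z$ is a unitary operator $U=SC$, the product of a shift $S$ and of a multiplication by coin matrices $C(x)\in\U(2)$. Such operators are closely related to CMV matrices and to orthogonal polynomials on the unit circle \cite{CGMV}. Richard, Suzuki and Tiedra de Aldecoa \cite{RST} considered anisotropic coins, which tend to a matrix $C_\ell$ at $-\infty$ and to a matrix $C_\r$ at $+\infty$, at the rate $O(|x|^{-1-\varepsilon})$. By commutator methods, they proved that $U$ has no singular continuous spectrum and that its eigenvalues can accumulate only at finitely many thresholds \cite[Thm.~2.4]{RST}. Wada \cite{Wad} then treated a class of long-range coins. Maeda, Suzuki and Wada \cite{MSW} excluded singular continuous spectrum and embedded eigenvalues for coins of bounded variation whose two limits give the same spectrum.

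More is known for related operators. On the half-line, a Schr\"odinger operator has no singular continuous spectrum if its potential is $o(1/x)$, by Remling \cite{Rem}, or even $O(1/x)$, by Kiselev \cite{Kis}. Kiselev also showed that any slower rate allows such spectrum. His positive result was extended by Liu \cite{Liu} to discrete Schr\"odinger operators, and by Damanik \cite{Dam} to Verblunsky coefficients with $\sum_{n\le N}n|\alpha_n|^2=O(\log N)$. Unlike the condition $\ell^1$, these conditions tie the size of a perturbation to its position.

In the present paper, we determine how far one can go beyond $\ell^1$ with no information on positions. Let $\delta_1^\downarrow\ge\delta_2^\downarrow\ge\cdots$ be the norms $\|C(x)-C_\r\|$, $x\ge1$, sorted by size. The relevant quantity is
$$
d=\liminf_{N\to\infty}\frac{\delta_1^\downarrow+\dots+\delta_N^\downarrow}{\log N},
$$
and the transition takes place where the group velocity equals $2d$. In particular, the conclusion of \cite{RST} holds if $\delta_n^\downarrow=o(1/n)$, and it can fail if $\delta_n^\downarrow\le c/n$, however small $c$ is, unless the limits are diagonal or off-diagonal matrices. Thus, Kiselev's theorem does not survive a rearrangement of the perturbation. To our knowledge, this transition has not been observed before. We allow a long-range background throughout, and we also prove the conclusion of \cite{RST} when $C(x+1)-C(x)=O(1/|x|)$, a class containing both Coulomb and long-range coins.

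The proofs rely on transfer matrices. We detect the singular spectrum through the distribution function of a Cauchy integral, using a theorem of Poltoratski \cite{Pol}; see \cite{LT} for an earlier use of such distribution functions to exclude singular spectrum. The small deviations are handled by a variant of the method of Christ and Kiselev \cite{CK}, and resonant energies are counted by almost orthogonality, as in \cite{KLS,Kis,Dam}. In the examples, the use of rationally independent quasi-momenta goes back to Naboko \cite{Nab}, and the idea of splitting eigenvalues repeatedly is Kiselev's \cite{Kis}. Our splitting mechanism is different, since it has to reach the optimal constant.

In Section \ref{S2}, we describe the model and state the results. Section \ref{S3} contains general tools. In Section \ref{S4}, we apply them to prove Theorems \ref{Tac} and \ref{Tspec}. In Section \ref{S5}, we construct the examples of Theorem \ref{Topt}.

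\section{Model and main results}\label{S2}

Let $\H:=\ell^2(\Z,\C^2)$ and $U:=SC$, where
$$
(S\Psi)(x):=\begin{pmatrix}\Psi^{(0)}(x+1)\\ \Psi^{(1)}(x-1)\end{pmatrix},\qquad(C\Psi)(x):=C(x)\Psi(x),\qquad C(x)\in\U(2).
$$
We always assume that $C(x)\to C_\ell$ as $x\to-\infty$ and $C(x)\to C_\r$ as $x\to+\infty$. The symbol $\star$ stands for $\ell$ or $\r$, and $U_\star:=SC_\star$. We write a matrix $B\in\U(2)$ as
\begin{equation}\label{param}
B=\e^{i\chi}\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix},\qquad|\alpha|^2+|\beta|^2=1,
\end{equation}
and we denote by $a_\star$ and $\chi_\star$ the values of $|\alpha|$ and $\chi$ for $C_\star$. Identifying $\theta$ with $\e^{i\theta}\in\T$, we define the open bands and the thresholds by
$$
\O_\star:=\{\theta\mid|\cos(\theta-\chi_\star)|<a_\star\},\qquad\tau_\star:=\{\theta\mid|\cos(\theta-\chi_\star)|=a_\star\}.
$$
Then $\sigma(U_\star)=\O_\star\cup\tau_\star$, and $\sigma_{\rm ess}(U)=\sigma(U_\ell)\cup\sigma(U_\r)$ by \cite[Thm.~2.2]{RST} and Weyl's theorem. The finite set $\tau_\star$ equals $\partial\sigma(U_\star)$ unless $a_\star=1$. The modulus of the group velocity of $U_\star$ is
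\begin{equation}\label{vel}
v_\star(\theta):=\frac{\sqrt{a_\star^2-\cos^2(\theta-\chi_\star)}}{|\sin(\theta-\chi_\star)|},\qquad\theta\in\O_\star.
\end{equation}

Let $E_x\subset\H$ be the two-dimensional subspace carrying the components $\Psi^{(1)}(x)$ and $\Psi^{(0)}(x-1)$. A site $x$ is \emph{reflecting} if $C(x)$ has zero diagonal, and then $\bigoplus_{x'>x}E_{x'}$ reduces $U$. If $a_\r>0$, we let $\H_\r$ be the sum of the $E_x$ with $x$ greater than all reflecting sites, and we define $\H_\ell$ symmetrically. In the absence of reflecting sites, $\H_\star=\H$.

For a sequence $f\ge0$ tending to $0$, let $f^\downarrow$ be its nonincreasing rearrangement, and set
$$
\Sigma_N(f):=\sum_{n\le N}f_n^\downarrow,\qquad d(f):=\liminf_{N\to\infty}\frac{\Sigma_N(f)}{\log N}.
$$
We call $f$ \emph{negligible} if $\Sigma_N(f)=o(\log N)$. This is the case if $f\in\ell^1$ or $f_n^\downarrow=o(1/n)$. Below, a function on either half-line is regarded as a sequence indexed by $|x|\ge1$.

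\begin{Assumption}[Condition at the end $\star$]\label{Ass}
There exist $p\in(1,2)$ and matrices $B(x)\in\U(2)$, tending to $C_\star$ at the end $\star$, such that on the corresponding half-line
$$
b(x):=\|B(x+1)-B(x)\|\ \text{is negligible}\quad\text{and}\quad\delta(x):=\|C(x)-B(x)\|\in\ell^p.
$$
We then set $d_\star:=d(\delta)$.
\end{Assumption}

Short-range coins ($B=C_\star$) and coins of bounded variation ($B=C$) satisfy this assumption with $d_\star=0$. Our first theorem requires it at one end only.

\begin{Theorem}[Absolute continuity]\label{Tac}
Let $a_\star>0$ and let Assumption \ref{Ass} hold at the end $\star$. Then $U|_{\H_\star}$ has no singular spectrum in $\{\theta\in\O_\star\mid(2-p)v_\star(\theta)>2d_\star\}$. In particular, if $\delta\in\ell^p$ for all $p>1$, it has none in
$$
\{\theta\in\O_\star\mid v_\star(\theta)>2d_\star\}.
$$
\end{Theorem}

\begin{Theorem}[Spectrum of $U$]\label{Tspec}
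Suppose that each end with $a_\star>0$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] Assumption \ref{Ass} holds with $d_\star=0$;
\item[(b)] $\|C(x+1)-C(x)\|\le f_1(|x|)+f_2(|x|)$, where $\sum_{n\le N}nf_1(n)^2=O(\log N)$ and $f_2$ is negligible.
\end{enumerate}
Then $\sigma_{\rm sc}(U)=\varnothing$, and each closed set disjoint from $\tau_\ell\cup\tau_\r$ contains finitely many eigenvalues of $U$, counted with multiplicity. If only (a) is used, $\tau_\ell\cup\tau_\r$ can be replaced by $\partial\sigma(U_\ell)\cup\partial\sigma(U_\r)$.
\end{Theorem}

Condition (b) holds if $C(x+1)-C(x)=O(1/|x|)$, and thus if $C(x)-C_\star=O(1/|x|)$. The next theorem shows that this rate and the constant $2$ in Theorem \ref{Tac} are optimal. We set $\delta_\r(n):=\|C(n)-C_\r\|$ and $\delta_\ell(n):=\|C(-n)-C_\ell\|$ for $n\ge1$.

\begin{Theorem}[Optimality]\label{Topt}
Let $c_\star>0$, and let $w^\star$ be nonincreasing sequences tending to $0$ with $\sum_{n\le N}w_n^\star\ge c_\star\log N-O(1)$. Let $J\subset\O_\r$ be an open arc on which $v_\r<2c_\r$. Then there is a coin with $\delta_\ell^\downarrow\le w^\ell$ and $\delta_\r^\downarrow\le w^\r$ such that $J\subset\sigma_{\rm sc}(U)$ and the eigenvalues of $U$ are dense in $J$. One can require in addition the following.
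\begin{enumerate}
\item[(a)] No site is reflecting, provided $a_\ell>0$ and either $J\cap\sigma(U_\ell)=\varnothing$, or $J\subset\O_\ell$ and $v_\ell<2c_\ell$ on $J$.
\item[(b)] $\delta_\star(n)\le h(n)/n$ for large $n$, provided $w_n^\star=c_\star/n$. Here $h$ is any prescribed function tending to infinity.
\end{enumerate}
\end{Theorem}

Consider for instance the walks without reflecting site and with $\delta_\star^\downarrow(n)\le c_\star/n$, where $a_\ell,a_\r>0$, and set $v_\star:=0$ outside $\O_\star$. Their singular spectrum lies in $\{v_\ell\le2c_\ell\}\cap\{v_\r\le2c_\r\}$. Conversely, it can fill any open arc of $\sigma_{\rm ess}(U)\setminus(\tau_\ell\cup\tau_\r)$ on which both inequalities are strict.

If $0<a_\r<1$, then $v_\r$ tends to $0$ at the thresholds. So, Theorems \ref{Tspec} and \ref{Topt} give an exact criterion.

\begin{Corollary}\label{Cor}
Let $0<a_\r<1$ and let $w\in\ell^p$, $p<2$, be nonnegative and nonincreasing. Consider all the coins with $\delta_\ell^\downarrow\le w$ and $\delta_\r^\downarrow\le w$. The following are equivalent:
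\begin{enumerate}
\item[(i)] $\sigma_{\rm sc}(U)=\varnothing$ for all these coins;
\item[(ii)] for all these coins, the eigenvalues of $U$ accumulate only at thresholds;
\item[(iii)] $\liminf_{N\to\infty}(w_1+\dots+w_N)/\log N=0$.
\end{enumerate}
\end{Corollary}

We do not treat the critical case $a_\star=1$, $d_\star=1/2$, nor sequences with $d(w)=0$ outside $\bigcup_{p<2}\ell^p$. We also do not claim that the factor $2-p$ is optimal for a fixed $p$.

\section{Transfer matrices and singular spectrum}\label{S3}

In this section, we reduce the absence of singular spectrum to a bound in measure for transfer matrices, and we prove a general bound of this type. We write $X\lesssim Y$ for $X\le{\rm Const.}\,Y$, and $X\asymp Y$ if also $Y\lesssim X$.

\subsection{Transfer matrices}

For $B$ as in \eqref{param} with $\alpha\ne0$, set
$$
M(B,\theta):=\frac1{|\alpha|}\begin{pmatrix}\e^{-i(\theta-\chi)}&-\bar\beta\\-\beta&\e^{i(\theta-\chi)}\end{pmatrix}\in{\sf SU}(1,1).
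$$
The choice of $\chi$ affects only the sign of $M$, and we make it continuously near $C_\star$. Let $Y(x):=(\Psi^{(1)}(x),\Psi^{(0)}(x-1))$. At a non-reflecting site $x$, the equation $U\Psi=\e^{i\theta}\Psi$ reads $Y(x+1)=\frac{|\alpha(x)|}{\alpha(x)}M(C(x),\theta)Y(x)$. After multiplying the $Y(x)$ by unimodular numbers independent of $\theta$, it becomes
\begin{equation}\label{rec}
Y(x+1)=M(C(x),\theta)Y(x).
\end{equation}
We set $T(x',x;\theta):=M(C(x'-1),\theta)\cdots M(C(x),\theta)$ for $x'\ge x$.

A matrix $A\in{\sf SU}(1,1)$ preserves the real space of vectors $(y,\bar y)$, which we identify with $\C$. It acts there by $y\mapsto A_{11}y+A_{12}\bar y$, it preserves $\omega(y,y'):=\im(\bar yy')$, and it attains there its norm $\|A\|=\|A^{-1}\|=|A_{11}|+|A_{12}|$. Solutions of \eqref{rec} of this form are called \emph{real}.

One has $M(B,\theta)y=\e^{-i\theta/2}M(B,0)(\e^{-i\theta/2}y)$. Hence, if $y,y'$ are real solutions at $\theta,\theta'$ and $W(x):=\im\big(\e^{i(\theta'-\theta)/2}\,\overline{y(x)}y'(x)\big)$, we get Green's identity
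\begin{equation}\label{green}
W(x+1)=W(x)-2\sin\tfrac{\theta'-\theta}2\,\re\big(\overline{y(x)}y'(x)\big).
\end{equation}

\subsection{A criterion for absolute continuity}

Let $\mu$ be a finite positive measure on $\T$, and let $F(z):=\int(1-\bar\zeta z)^{-1}\,d\mu(\zeta)$ for $|z|<1$. Poltoratski's theorem \cite{Pol} states that the measures $\pi t\,1_{\{|F(\e^{i\theta})|>t\}}\frac{d\theta}{2\pi}$ converge weak-$*$ to the singular part $\mu_{\rm s}$ as $t\to\infty$. Thus, for each open arc $J$,
\begin{equation}\label{pol}
\mu_{\rm s}(J)\le\tfrac12\liminf_{t\to\infty}\,t\,\big|\{\theta\in J\mid|F(\e^{i\theta})|>t\}\big|.
\end{equation}
We combine this with a bound on $F$ in the spirit of \cite{Sim}.

\begin{Proposition}\label{Pcrit}
Let $a_\r>0$, let $E_{x_0}\subset\H_\r$, and set $\Lambda(\theta):=\sup_{x\ge x_0}\|T(x,x_0;\theta)\|$. If an open arc $J$ satisfies
$$
\liminf_{\lambda\to\infty}\,\lambda^2\,\big|\{\theta\in J\mid\Lambda(\theta)>\lambda\}\big|=0,
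$$
then $U|_{\H_\r}$ has no singular spectrum in $J$.
\end{Proposition}

\begin{proof}
The hypothesis does not depend on $x_0$. So it suffices to consider the spectral measure $\mu$ of a unit vector $\varphi\in E_{x_0}$. Let $z=(1-\varepsilon)\e^{i\theta}$ with $0<\varepsilon<1$, and let $\Psi:=(U-z)^{-1}\varphi$. Then
$$
F(z)=1+z\langle\varphi,\Psi\rangle,\qquad\varepsilon\|\Psi\|^2\le(1-|z|^2)\|\Psi\|^2=2\re F(z)-1.
$$
For $x\ge x_0$, the vectors $Y(x)$ of $\Psi$ satisfy \eqref{rec} up to an error of order $\varepsilon|Y(x)|+\varepsilon|Y(x+1)|+1_{\{x=x_0\}}$. Choose $L\in[x_0,x_0+1/\varepsilon]$ with $|Y(L)|^2\le\varepsilon\|\Psi\|^2$. Variation of constants and the Cauchy--Schwarz inequality give
$$
|Y(x_0)|\lesssim\Lambda(\theta)\Big(1+|Y(L)|+\varepsilon\sum_{x=x_0}^L|Y(x)|\Big)\lesssim\Lambda(\theta)\big(1+\sqrt\varepsilon\,\|\Psi\|\big).
$$
Therefore $|F(z)|\lesssim\Lambda(\theta)(1+|F(z)|^{1/2})$, that is, $|F(z)|\lesssim\Lambda(\theta)^2$. We let $\varepsilon\to0$ and apply \eqref{pol}.
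\end{proof}

\subsection{Products of oscillating matrices}

The case $\mathcal F=\varnothing$ of the next result is a weak-type form of the estimates of \cite{CK}. Its point is that the factors indexed by $\mathcal F$ cost essentially no more than their norms, however they are interlaced with the others.

\begin{Proposition}\label{Pprod}
Let $1\le q<2$ and $\gamma>0$. Let $Q_x$, $x\in\N$, be measurable $2\times2$ matrix functions on an interval $K$, and let $g\ge0$ satisfy
\begin{equation}\label{orth}
\int_K\Big\|\sum_{x\in I}Q_x(\theta)\Big\|^2d\theta\le\sum_{x\in I}g(x)^2\quad\text{for each finite }I\subset\N.
\end{equation}
Then, for each $\mathcal F\subset\N$, outside a set of measure at most $c_{q,\gamma}\|g\|^2_{\ell^q(\N\setminus\mathcal F)}$ one has for all $x\le x'$
$$
\|(1+Q_{x'-1})\cdots(1+Q_x)\|\le(1+\gamma)\exp\Big((1+\gamma)\sum_{y\in\mathcal F\cap[x,x')}\|Q_y\|\Big).
$$
\end{Proposition}

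\begin{proof}
(i) For a finite set $I$, let $Z_I$ be the ordered product of the $1+Q_x$ over $I$, and let $Q_I:=\sum_{x\in I}Q_x$. Fix $n$, and start from $\mathcal D_0:=\{I_0\}$ with $I_0:=[1,n]\setminus\mathcal F$. Split each $I\in\mathcal D_j$ into consecutive pieces $I',\{y_I\},I''$, so that $I'$ and $I''$ each carry at most half of $\sum_Ig^q$. The nonempty sets $I',I''$ form $\mathcal D_{j+1}$. This process terminates. Set
$$
G_j:=\sum_{I\in\mathcal D_j}\big(\|Q_I\|^2+\|Q_{y_I}\|^2\big),\qquad R_j:=\sum_{I\in\mathcal D_j}\|Z_I-1-Q_I\|,\qquad\varrho^4:=2^{1-2/q}<1.
$$
Since $\ell^q$ norms dominate $\ell^2$ norms, \eqref{orth} gives $\int_KG_j\le2\varrho^{4j}\|g\|_{\ell^q(I_0)}^2$. So, for $s>0$, one has $G_j\le s^2\varrho^{2j}$ for all $j$ outside a set of measure $\lesssim s^{-2}\|g\|^2_{\ell^q(I_0)}$.

At such a point, and for $s$ small depending only on $q$, we show $R_j\le s\varrho^j$ by downward induction. Assume this for all larger indices and let $i\ge j$. The matrices $Z_{I'}-1$, $Q_{y_I}$, $Z_{I''}-1$ with $I\in\mathcal D_i$ have norm at most $1$. The sum of their squared norms is at most $2G_{i+1}+2R_{i+1}^2+G_i\le5s^2\varrho^{2i}$. Expanding $Z_I=Z_{I''}(1+Q_{y_I})Z_{I'}$ gives $R_i\le R_{i+1}+10s^2\varrho^{2i}$. Hence $R_j\le10s^2\varrho^{2j}/(1-\varrho^2)\le s\varrho^j$.

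Consequently, $\|Z_I-1\|\le2s\varrho^j$ and $\|Q_{y_I}\|\le s\varrho^j$ for $I\in\mathcal D_j$. An initial segment of $I_0$ is a disjoint union of at most one set and one point from each generation. Letting $n\to\infty$, we conclude that $Z(x):=Z_{[1,x)\setminus\mathcal F}$ satisfies $\sup_x\|Z(x)-1\|\lesssim s$ outside a set of measure $\lesssim s^{-2}\|g\|^2_{\ell^q(\N\setminus\mathcal F)}$.

(ii) For $s$ small, $\|Z(x')\|\,\|Z(x)^{-1}\|\le1+\gamma$ for all $x,x'$ outside this set. The claim follows from the identity
$$
(1+Q_{x'-1})\cdots(1+Q_x)=Z(x')\prod_{y\in\mathcal F\cap[x,x')}\big(1+Z(y)^{-1}Q_yZ(y)\big)\,Z(x)^{-1},
$$
in which the product is ordered.
\end{proof}

\section{Absence of singular spectrum}\label{S4}

We first compute the reflection caused by a single perturbed coin. We then bound the transfer matrices and deduce Theorems \ref{Tac} and \ref{Tspec}. The map $x\mapsto-x$, combined with the exchange of the two components, exchanges the two ends. So it is enough to study the right end.

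\subsection{Asymptotic operators and a single defect}

Let $B$ be as in \eqref{param}, with $|\cos(\theta-\chi)|<|\alpha|$, and define $v(B,\theta)$ as in \eqref{vel}. Then $M(B,\theta)$ has a unique eigenvector $Y_+=(y_1,y_2)$ with $y_1>0$ and $y_1^2-|y_2|^2=1$. Let $\e^{-ik}$ be its eigenvalue, and let $P(B,\theta)\in{\sf SU}(1,1)$ have the columns $Y_+$ and $Y_-:=(\bar y_2,y_1)$. These objects are smooth in $(B,\theta)$, and
$$
P^{-1}M(B,\theta)P=\diag(\e^{-ik},\e^{ik}).
$$
The trace gives $|\alpha|\cos k=\cos(\theta-\chi)$. The imaginary part of $\langle Y_+,MY_+\rangle$ gives $|\alpha|\,|Y_+|^2\sin k=\sin(\theta-\chi)$. Therefore,
\begin{equation}\label{kprime}
\partial_\theta k=|Y_\pm|^2=1/v(B,\theta).
\end{equation}
Since $\sin k\ne0$, the function $\e^{2ik}$ is injective on each open band.

Let $\Omega_B:=\left(\begin{smallmatrix}0&\varpi\\-\bar\varpi&0\end{smallmatrix}\right)$ with $\varpi:=\e^{i(\arg\beta-\arg\alpha)}$, where $\arg0:=0$. For small $w>0$, the coin $B\exp(w\Omega_B)$ is at distance at most $w$ from $B$. It has the same $\chi$ and the same $\arg\alpha$ as $B$.

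\begin{Lemma}[Reflection by one site]\label{Lone}
For $B'\in\U(2)$ close to $B$, let $A:=P^{-1}M(B,\theta)^{-1}M(B',\theta)P$ with $P=P(B,\theta)$. The following hold locally uniformly in $(B,\theta)$.
\begin{enumerate}
\item[(a)] $|A_{12}|\le\|B'-B\|/v(B,\theta)+O(\|B'-B\|^2)$.
\item[(b)] If $B'=B\exp(w\Omega_B)$, then $A_{12}=w\rho(\theta)+O(w^2)$ with $|\rho(\theta)|=1/v(B,\theta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $[Y,Y']:=\bar Y_1Y_1'-\bar Y_2Y_2'$ and $\widetilde M:=\frac{|\alpha|}\alpha M(B,\theta)$. For $Y\in\C^2$, the vector $\psi:=((\widetilde MY)_2,Y_1)$ satisfies $B\psi=\e^{i\theta}(Y_2,(\widetilde MY)_1)$. With primes referring to $B'$, it follows that
$$
[\widetilde MY,\widetilde M'Y']-[Y,Y']=\langle\psi,(B^*B'-1)\psi'\rangle.
$$
Take $Y=Y_-$ and $Y'=Y_+$, so that $[Y,Y']=0$. We obtain
$$
|A_{12}|=|\langle\psi_-,(B^*B'-1)\psi_+\rangle|+O(\|B'-B\|^2),
$$
where $\psi_+=(\frac{|\alpha|}\alpha\e^{-ik}y_2,y_1)$ and $\psi_-=(\frac{|\alpha|}\alpha\e^{ik}y_1,\bar y_2)$. As $|\psi_\pm|^2=1/v$ by \eqref{kprime}, this proves (a).

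For (b), we compute $|\langle\psi_-,\Omega_B\psi_+\rangle|=|y_1^2-(\e^{-i\arg\beta}y_2)^2|$. The eigenvalue equation gives $\bar\beta y_2=(\e^{-i(\theta-\chi)}-|\alpha|\e^{-ik})y_1\in i\R$, and $y_2=0$ if $\beta=0$. So the last modulus equals $y_1^2+|y_2|^2=1/v$.
\end{proof}

Note that the optimal perturbation in (b) is the same for all $\theta$.

\subsection{Growth of the transfer matrices}

\begin{Lemma}\label{Lgrow}
Let $a_\r>0$, let $B(x)\to C_\r$, and define $b,\delta$ as in Assumption \ref{Ass}. Suppose that $g:=\delta+b\in\ell^p$, where $1<p<q<2$. Let $K\subset\O_\r$ be a compact arc, let $\gamma>0$, and fix $x_0$ large enough. Let $\mathcal F_N$ consist of $N$ sites $x\ge x_0$ with the largest values of $g$. Then, outside a subset of $K$ of measure $\lesssim(\Sigma_N(g)/N)^{2(1-p/q)}$, one has for $x_0\le x\le x'$
$$
\|T(x',x;\theta)\|\lesssim\exp\sum_{y\in\mathcal F_N\cap[x,x')}\Big(\frac{1+\gamma}{v_\r(\theta)}\,\delta(y)+{\rm Const.}\,b(y)\Big).
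$$
The constants do not depend on $N$.
\end{Lemma}

\begin{proof}
Let $K'\subset\O_\r$ be a compact arc containing $K$ in its interior. Set $P_x:=P(B(x),\theta)$ and
\begin{equation}\label{Ax}
A(x):=P_{x+1}^{-1}M(C(x),\theta)P_x,\quad A_{11}(x)=:|A_{11}(x)|\,\e^{-ik_x},\quad r_x:=\frac{A_{12}(x)}{A_{11}(x)}.
\end{equation}
The matrix $A(x)$ is a smooth function of $B(x)$, $B(x+1)$, $C(x)$ and $\theta$, and it is diagonal when the three coins coincide. Hence $k_x$ converges in $C^3(K')$ to the quasi-momentum $k$ of $C_\r$, and $\|r_x\|_{C^2(K')}\lesssim g(x)$. By Lemma \ref{Lone}(a),
\begin{equation}\label{rx}
|r_x|\le\big(v_\r^{-1}+o(1)\big)\delta(x)+{\rm Const.}\,b(x).
\end{equation}
With $\Phi_x:=\sum_{x_0\le y<x}k_y$, we have
$$
A(x)=|A_{11}(x)|\diag(\e^{-i\Phi_{x+1}},\e^{i\Phi_{x+1}})\,(1+Q_x)\diag(\e^{i\Phi_x},\e^{-i\Phi_x}),
$$
where $Q_x$ is Hermitian and off-diagonal, with upper entry $r_x\e^{2i\Phi_x}$. The product of the numbers $|A_{11}(x)|=(1-|r_x|^2)^{-1/2}$ is bounded, since $g\in\ell^2$.

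By \eqref{kprime}, for $x_0$ large, the derivative of $\Phi_x-\Phi_{x'}$ has modulus $\gtrsim|x-x'|$. Its second and third derivatives are $O(|x-x'|)$. Let $\phi\ge0$ be smooth, supported in $K'$ and equal to $1$ on $K$. Two integrations by parts give
$$
\Big|\int\phi\,r_x\overline{r_{x'}}\,\e^{2i(\Phi_x-\Phi_{x'})}d\theta\Big|\lesssim\frac{g(x)g(x')}{1+|x-x'|^2}.
$$
So \eqref{orth} holds with a multiple of $g$. Outside $\mathcal F_N$ one has $g\le\Sigma_N(g)/N$, and thus the sum of $g^q$ there is $\lesssim(\Sigma_N(g)/N)^{q-p}$. The claim follows from Proposition \ref{Pprod}, applied with a smaller $\gamma$, and from \eqref{rx}.
\end{proof}

\subsection{Spectral properties of $U$}

\begin{proof}[Proof of Theorem \ref{Tac}]
Since $b^\downarrow_n\le\Sigma_n(b)/n\lesssim\log(n+1)/n$, we have $g\in\ell^p$. Let $K\subset\O_\r$ be a compact arc with $(2-p)\min_Kv_\r>2d_\r$. Choose $q\in(p,2)$, $\gamma>0$ and $\lambda$ with
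$$
(1+\gamma)\,d_\r/\min\nolimits_Kv_\r<\lambda<1-p/q.
$$
Let $N\to\infty$ along a sequence on which $\Sigma_N(\delta)/\log N\to d_\r$. As $b$ is negligible, Lemma \ref{Lgrow} shows that $\Lambda\le N^\lambda$ on $K$, outside a set of measure $\lesssim(\log N/N)^{2(1-p/q)}=o(N^{-2\lambda})$. Proposition \ref{Pcrit} thus applies to the interior of $K$.
\end{proof}

\begin{Lemma}\label{Lcoul}
Let $a_\r>0$ and let condition (b) of Theorem \ref{Tspec} hold at the right end. Then, in the interior of a compact arc $K\subset\O_\r$, the singular part of $U|_{\H_\r}$ is carried by a finite set.
\end{Lemma}

\begin{proof}
(i) Take $B=C$, so that $\delta=0$ and $b\le f_1+f_2$. A dyadic decomposition gives $\sum_{n\ge N}f_1(n)^2\lesssim\log N/N$. Hence the sum of $b$ over any $N$ sites of $[N,\infty)$ is $o(\log N)$. Also, $\sum_{x\le N}b(x)\lesssim\log N$. Thus $\Sigma_N(b)\lesssim\log N$, and $b\in\ell^p$ for all $p>1$. We apply Lemma \ref{Lgrow} to $T(x',N;\theta)$, with $p$ close to $1$ and $q$ close to $2$. For large $N$, it gives $\Lambda\le N^{1/3}$ on $K\setminus\mathcal Z_N$ outside a set of measure $\lesssim N^{-3/4}$, where
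$$
\mathcal Z_N:=\Big\{\theta\in K\Bigm|\max_{x_0\le x\le N}\|T(x,x_0;\theta)\|\ge N^{1/4}\Big\}.
$$
Along a subsequence, the compact sets $\mathcal Z_N$ are empty or converge in the Hausdorff metric. Call the limit $\mathcal Z$. By Proposition \ref{Pcrit}, there is no singular spectrum in any open arc whose closure lies in $K\setminus\mathcal Z$. It remains to show that $\mathcal Z$ is finite.

(ii) Suppose that $\mathcal Z$ has $X$ distinct points. Along the subsequence, choose $\theta_1,\dots,\theta_X\in\mathcal Z_N$ converging to them. There are sites $x_j\le N$ and solutions of $\xi_j(x+1)=A(x)\xi_j(x)$ at $\theta_j$, with $A(x)$ as in \eqref{Ax} acting on $\C$, such that $\log|\xi_j(x_j)/\xi_j(x_0)|\ge\frac14\log N-O(1)$. With $e_j:=\bar\xi_j/\xi_j$, one has
$$
\log\Big|\frac{\xi_j(x+1)}{\xi_j(x)}\Big|=\re\big(r_xe_j(x)\big)+O(b(x)^2),\qquad\frac{e_j(x+1)}{e_j(x)}=\e^{2ik(\theta_j)}+o(1),
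$$
as $x\to\infty$, uniformly in $N$. Moreover, $r_x=\mathcal L_\theta(C(x+1)-C(x))+o(b(x))$. Here $\mathcal L_\theta$ is a real-linear map from $2\times2$ matrices to $\C$, which we regard as a vector of $\C^8$, bounded on $K$. Summing over $x$ and $j$, we get
\begin{equation}\label{count}
X\log N\lesssim\sum_{x=x_0}^Nf_1(x)\,|V(x)|+o(\log N),\qquad V(x):=\sum_j1_{\{x<x_j\}}e_j(x)\mathcal L_{\theta_j}.
\end{equation}
For $j\ne l$, the numbers $\e^{2ik(\theta_j)}$ and $\e^{2ik(\theta_l)}$ stay apart. A summation by parts then gives $\sum_{x_0\le x<x'}e_j(x)\overline{e_l(x)}/x=o(\log N)$, uniformly in $x'\le N$. Therefore $\sum_{x\le N}|V(x)|^2/x\lesssim(X+o(1))\log N$. By the Cauchy--Schwarz inequality, \eqref{count} implies $X\lesssim\sqrt X$, with a constant independent of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tspec}]
Call a unitary operator \emph{regular} at $\theta$ if its singular subspace for some neighbourhood of $\theta$ is finite-dimensional. By \eqref{rec}, the eigenvalues of $U|_{\H_\star}$ have multiplicity at most $2$. So Theorem \ref{Tac} and Lemma \ref{Lcoul} show that $U|_{\H_\star}$ is regular on $\O_\star$. In case (a), it is regular on the whole interior of $\sigma(U_\star)$, which differs from $\O_\star$ by at most two points.

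Let $\theta$ lie outside the relevant set of thresholds. If no site is reflecting, then either $\theta\notin\sigma_{\rm ess}(U)$ or the preceding paragraph applies with $\H_\star=\H$. So $U$ is regular at $\theta$.

If a site $x$ is reflecting, then $U=U_-\oplus U_+$ with $U_+$ acting in $\H_+:=\bigoplus_{x'>x}E_{x'}$. Replacing the coins to the left of $x$ by $C_\r$ shows that $U_+$ is a direct summand of a compact perturbation of $U_\r$. So $U_+$ is regular at $\theta$ if $\theta\notin\sigma(U_\r)$. If $\theta\in\sigma(U_\r)$, then $a_\r>0$ and $\H_+\ominus\H_\r$ is finite-dimensional, so $U_+$ is again regular at $\theta$. The same holds for $U_-$.

The claims follow by compactness, since the thresholds form a finite set.
\end{proof}

\section{Construction of singular spectrum}\label{S5}

In this section, we prove Theorem \ref{Topt}. We first show how to place the perturbations so that finitely many solutions decay at almost optimal rates. We then split one eigenvalue into two, and we iterate.

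We call the right end \emph{open}. We call the left end open if $J\subset\O_\ell$ and $v_\ell<2c_\ell$ on $J$, and \emph{closed} otherwise. We take $C(x)=C_\ell$ for $x\le0$ and $C(x)=C_\r$ for $x\ge1$, with two kinds of exceptions.
\begin{itemize}
\item At an open end, some sites $x\ne0$ carry \emph{defects} $C_\star\exp(w_n^\star\Omega_{C_\star})$. The index $n$ is large and increases strictly with $|x|$. This guarantees $\delta_\star^\downarrow\le w^\star$.
\item If the condition in Theorem \ref{Topt}(a) fails, then $C(0)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
\end{itemize}
If the left end is closed, we only consider real solutions which are admissible there. If $C(0)$ is reflecting, this means $y(x)=0$ for $x\le0$ and $y(1)\in\e^{-i\theta/2}\R$. Otherwise $M(C_\ell,\theta)$ is hyperbolic, and it means that $y$ decays at $-\infty$. In both cases, these solutions form a line in $\ell^2(\{x\le1\})$ depending smoothly on $\theta\in J$, and \eqref{green} can be summed over $(-\infty,x)$, for $x\ge1$, without boundary term.

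A square-summable real solution $y$ gives an eigenvector of $U$ of norm $\sqrt2\,\|y\|$. This correspondence does not depend on the defects, since they do not change $\arg\alpha$.

\subsection{Decaying tails}

Fix an open end and drop the index $\star$. Set $s_n:=\exp(c^{-1}\sum_{m<n}w_m)$, so that $n\lesssim s_n$ and $s_{n+1}/s_n\to1$. Let $\xi:=P(C_\star,\theta)^{-1}y$. At the right end, a site without defect multiplies $\xi$ by $\e^{-ik}$. By Lemma \ref{Lone}(b), a defect of size $w$ changes $\arg\xi$ by $-k+O(w)$, and it changes $\log|\xi|$ by
\begin{equation}\label{kick}
w\re(\rho\bar\xi/\xi)+O(w^2),\qquad|\rho|=1/v.
\end{equation}
At the left end, traversed leftwards, the same holds with $-k$ in place of $k$ and another $\rho$ of modulus $1/v$. So the next lemma applies to both open ends.

We call $\{\theta_1,\dots,\theta_X\}\subset J$ \emph{$(G,\sigma)$-dense} if the points $(\e^{imk(\theta_j)})_j$, $0\le m\le G$, are $\sigma$-dense in $\T^X$ for the maximum distance. We call it \emph{independent} if, at each open end, $2\pi$ and the $k(\theta_j)$ are linearly independent over the rationals. By Kronecker's theorem, an independent set is $(G,\sigma)$-dense for each $\sigma$ and some $G$.

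\begin{Lemma}[Tails]\label{Ltail}
Let $K\subset J$ be compact and let $\gamma>0$. There is $\sigma>0$ such that, for each $X$, there are $\Gamma$ and $N_0$ with the following property. Let $\{\theta_1,\dots,\theta_X\}\subset K$ be $(G,\sigma)$-dense, let $\frac12+\gamma\le\kappa_j\le c/v(\theta_j)$, let $N\ge N_0$, and let nonzero values $\xi_j(L)$ be given at a site $L$. Then the defects $w_N,w_{N+1},\dots$ can be placed at sites $L\le x_N<x_{N+1}<\cdots$ so that:
\begin{enumerate}
\item[(a)] the defect $w_n$ multiplies $|\xi_j|$ by $(s_n/s_{n+1})^\kappa$, for some $\kappa$ with $|\kappa-\kappa_j|\le\gamma/2$;
\item[(b)] $x_n-L\le\Gamma(1+G/s_N)s_n$;
\item[(c)] $\sum_{x\ge L}|\xi_j(x)|^2\le\Gamma(s_N+G)|\xi_j(L)|^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $\zeta_j\in\T$ with $\re(\rho(\theta_j)\bar\zeta_j^2)=-\kappa_j/c$, and take $N_0$ with $w_{N_0}\le\sigma$. Divide the indices $n\ge N$ into consecutive batches, each with $\sum w_n\in[\sigma,2\sigma]$. We place the batches one after the other.

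For a batch of $\nu$ indices, first leave at most $G$ sites without defect, until each $\xi_j/|\xi_j|$ is within $\sigma$ of $\zeta_j$. Next, cut $\T^X$ into $H:=\lceil2\pi/\sigma\rceil^X$ equal boxes. Among $H\nu$ consecutive integers $m$, there are $\nu$ for which $(\e^{imk(\theta_j)})_j$ lies in one box. Subtracting the smallest one, we get integers $0=m_1<\dots<m_\nu<H\nu$ with $|\e^{im_lk(\theta_j)}-1|\le\sigma$ for all $j,l$. We put the defects of the batch at these distances from the current site.

The defects of the batch shift the arguments by $O(\sigma)$ in total. So each of them meets $\xi_j/|\xi_j|=\zeta_j+O(\sigma)$. By \eqref{kick}, it changes $\log|\xi_j|$ by $-(\kappa_j+O(\sigma))w_n/c$, with constants independent of $X$. This gives (a) for small $\sigma$.

Let $n$ belong to the $i$-th batch, and let $n'$ be the last index of this batch. Then $x_n-L\le i(G+1)+Hn'$. Also, $n'\lesssim s_{n'}\lesssim s_n$, and $i\lesssim s_n/s_N$ because $s_n\ge s_N\e^{(i-1)\sigma/c}$. This gives (b).

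Finally, if $x_n$ is the first defect in $[x,\infty)$, then (a) and (b) imply
$$
\frac{|\xi_j(x)|^2}{|\xi_j(L)|^2}\le\Big(\frac{s_N}{s_n}\Big)^{1+\gamma}\le\min\Big\{1,\frac{\Gamma(s_N+G)}{x-L}\Big\}^{1+\gamma}.
$$
Summing over $x$ and enlarging $\Gamma$ gives (c).
\end{proof}

A \emph{stage} consists of a coin as above, a finite independent set $\Theta\subset J$, and nonzero square-summable real solutions $y_\theta$, $\theta\in\Theta$. We require that, at each open end, every $w_n$ with $n$ large is used, at a site $x_n$ with $|x_n|\lesssim s_n$ and $s_n|y_\theta(x_n)|^2\to0$. Tails given by Lemma \ref{Ltail} have these properties.

\begin{Lemma}[Change of tails]\label{Lchange}
Let a stage and a finite independent set $\Theta'\supset\Theta$ be given. There is a stage with set $\Theta'$ whose tails are given by Lemma \ref{Ltail}, with any admissible rates. The coin can be left unchanged on any finite set, and the $y_\theta$, $\theta\in\Theta$, change arbitrarily little in norm. If $w_n=c/n$, the new defects can be required to satisfy $w_n\le h(|x_n|)/|x_n|$.
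\end{Lemma}

\begin{proof}
Choose a nonzero real solution for each new point. At each open end, remove the defects with $n\ge N$, and apply Lemma \ref{Ltail} from the site $x_N$ on. As $G$ is fixed, the new tail of an old solution has squared norm $\lesssim s_N|y_\theta(x_N)|^2$, which tends to $0$ as $N\to\infty$. The new sites satisfy $|x_n|\lesssim s_n$ uniformly in $N$. If $w_n=c/n$, then $s_n\asymp n$, and so $w_n|x_n|\lesssim1$ uniformly in $N$. The last claim follows since $h\to\infty$.
\end{proof}

\subsection{Splitting of an eigenvalue}

\begin{Lemma}[Splitting]\label{Lsplit}
Let a stage be given, let $\theta_1\in\Theta$ and write $y:=y_{\theta_1}$. There is a stage with set $(\Theta\setminus\{\theta_1\})\cup\{\theta_+,\theta_-\}$, $\theta_+\ne\theta_-$, for which the quantities
$$
|\theta_\pm-\theta_1|,\qquad\|y_{\theta_+}+y_{\theta_-}-2y\|,\qquad\big|\|y_{\theta_\pm}\|^2-2\|y\|^2\big|,
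$$
and the changes in the other $y_\theta$, are arbitrarily small. The coin can be left unchanged on any finite set. If $w_n=c/n$, the new defects can be required to satisfy $w_n\le h(|x_n|)/|x_n|$.
\end{Lemma}

The idea is to insert an empty cavity, in which the two new solutions are almost opposite, and to close it with a barrier.

\begin{proof}
(i) \emph{Preparation.} Let $K\subset J$ be a compact arc with $\Theta$ in its interior. Choose $\gamma>0$ with $\frac12+3\gamma\le c_\star/v_\star$ on $K$ at each open end, and let $\sigma$ be suitable for Lemma \ref{Ltail} at these ends. By Lemma \ref{Lchange}, we may assume that $y$ has the rate $\frac12+\gamma$ at the right end, and that all other rates are $\frac12+3\gamma$. We normalise $\|y\|=1$.

We use parameters $t,D,1/\varepsilon,R$, chosen large in this order. Implicit constants do not depend on them, and $o(\cdot)$ refers to $R\to\infty$.

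There is a real solution $\tilde y$ at $\theta_1$ with $\omega(y,\tilde y)=1$ and $|\tilde y|\asymp1/|y|$, on $\Z$ if the left end is open and on $[1,\infty)$ otherwise. Indeed, on a tail write $\tilde\xi=(u+i|\xi|^{-2})\xi$ with $u$ real. Then $u$ changes only at the defects, by $O(w_n|\xi|^{-2})$, while $|\xi|^{-2}$ increases there by $\gtrsim w_n|\xi|^{-2}$. So $|u|\lesssim|\xi|^{-2}$.

At each open end, remove the defects with $s_n\ge R$. Let $x$ be the site of the first one removed, and set $L_\r:=x$ at the right end and $L_\ell:=x+1$ at the left end. If the left end is closed, set $L_\ell:=1$. Then $L_\r-L_\ell\lesssim R$. By Lemma \ref{Ltail}(a), the number $\eta:=|y(L_\r)|^2$ satisfies $R^{-1-3\gamma}\lesssim\eta\lesssim R^{-1-\gamma}$. All the other values $|y_\theta(L_\star)|^2$ at open ends are $\lesssim R^{-1-5\gamma}$. Thus,
\begin{equation}\label{eta}
\eta R=o(1),\qquad\text{and these other values are }o(\eta).
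\end{equation}

Put $\Delta:=t\eta$, and choose $\theta_\pm$ within $\eta^2$ of $\theta_1\pm\Delta$ so that the new set is independent. Each choice excludes only countably many values, since $k$ is strictly monotone. Let $y_\pm$ be the real solution at $\theta_\pm$ with $y_\pm(L_\ell)=y(L_\ell)$ if the left end is open. If it is closed, take admissible solutions with $y_\pm=y+O(\Delta)$ in $\ell^2(\{x\le1\})$. Below, sums over $x$ start at $L_\ell$ in the first case and at $-\infty$ in the second.

(ii) \emph{The old region.} On $[L_\ell,L_\r]$, write $y_\pm=u_1y+u_2\tilde y$ with real $u_1,u_2$. Since the one-step matrices at $\theta_\pm$ and $\theta_1$ differ by $O(\Delta)$,
$$
|u_1(x+1)-u_1(x)|\lesssim\Delta\big(|u_1|+|u_2|\,|y|^{-2}\big),\qquad|u_2(x+1)-u_2(x)|\lesssim\Delta\big(|u_1|\,|y|^2+|u_2|\big).
$$
Initially, $(u_1,u_2)=(1,0)$ in the open case, and $(u_1,u_2)=(1,0)+O(\Delta)$ in the closed case. As long as $|u_1|\le2$, Gronwall's lemma and $\Delta R=o(1)$ give
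$$
|u_2(x)|\lesssim|u_2(L_\ell)|+\Delta\sum_{x'=L_\ell}^{x-1}|y(x')|^2\lesssim\Delta.
$$
Now $|\xi|$ is monotone on the tails. So $|u_2|\lesssim\Delta R|y|^2$ for $x\le0$, and $|y|^2\gtrsim\eta$ for $1\le x\le L_\r$. In both cases $|u_2|\lesssim t|y|^2$. It follows that $u_1=1+O(t\Delta R)=1+o(1)$ on the whole interval, and that $\sum|u_2\tilde y|^2\lesssim t\Delta R$. Hence
\begin{equation}\label{old}
\sum_{x\le L_\r}|y_\pm(x)-y(x)|^2=o(1).
\end{equation}
Green's identity \eqref{green} now gives $u_2(L_\r)=\omega(y,y_\pm)(L_\r)=\mp\Delta(1+o(1))$. Therefore,
\begin{equation}\label{exit}
y_\pm(L_\r)=\mp\Delta\,\tilde y(L_\r)+O(\sqrt\eta),\qquad\Delta|\tilde y(L_\r)|\asymp t\sqrt\eta.
\end{equation}

(iii) \emph{The cavity.} Let $\Gamma_0\ge1$. On $0\le m\le\Gamma_0/(t^2\eta)$, one has $|k(\theta_\pm)-k(\theta_1)|\,m\lesssim\Gamma_0/t$. So, in the absence of defects, \eqref{exit} gives
$$
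y_\pm(L_\r+m)=\mp t\sqrt\eta\,z_m+O(\Gamma_0\sqrt\eta),\qquad|z_m|\asymp1,
$$
with constants independent of $\Gamma_0$. Fix $\Gamma_0$ with $\Gamma_0|z_m|^2\ge4$. For $t$ large, we have on this range
$$
|y_\pm|\asymp t\sqrt\eta,\qquad|y_++y_-|\lesssim\sqrt\eta,\qquad\re(\bar y_+y_-)\le-\tfrac12t^2\eta|z_m|^2.
$$
The sum $\sum_{x<L}\re(\bar y_+y_-)$ equals $1+o(1)$ at $L=L_\r$ by \eqref{old}. So it becomes nonpositive at a first site $L'$ of this range, and it is $O(t^2\eta)$ there. By \eqref{green} and \eqref{eta}, $\omega(y_+,y_-)(L')=o(\eta)$. Thus,
\begin{equation}\label{par}
y_-(L')=\lambda y_+(L')+o(\sqrt\eta),\qquad\lambda\in\R,\quad|\lambda|\lesssim1.
\end{equation}
We put no defect in $[L_\r,L')$. This interval contributes $O(t^{-2})$ to $\|y_++y_-\|^2$. By \eqref{eta}, it contributes $o(1)$ to $\|y_\theta\|^2$ for $\theta\in\Theta\setminus\{\theta_1\}$.

(iv) \emph{The barrier.} Let $G_0$ be such that $\Theta$ is $(G_0,\sigma/4)$-dense at each open end. For large $R$, the set $\Theta_+$ obtained by replacing $\theta_1$ with $\theta_+$ is $(G_0,\sigma/2)$-dense. Let $N'$ and $N''$ be the first indices with $s_n\ge\varepsilon/\eta$ and $s_n\ge D\varepsilon/\eta$, respectively. By \eqref{eta}, they exceed the indices already used.

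Apply Lemma \ref{Ltail} to $\Theta_+$, from the site $L'$ and the index $N'$. Here and below, all rates are $\frac12+\gamma$. Keep only the defects with $n<N''$, and set $L'':=x_{N''}$. Then $L''-L'\lesssim D\varepsilon/\eta$ and $|y_+(L'')|^2\lesssim t^2\eta/D$.

The sizes of these defects add up to $c_\r\log D+o(1)$. So the transfer matrices between points of $[L',L'']$ are $\lesssim D^{c'}$ on $K$, for some constant $c'$. By telescoping, those at $\theta_+$ and $\theta_-$ differ by
$$
\lesssim D^{2c'}\Delta(L''-L')\lesssim D^{2c'+1}t\varepsilon.
$$
Choose $\varepsilon$ with $D^{2c'+1}t\varepsilon\le1/D$. Then \eqref{par} gives
$$
|y_\pm|^2\lesssim t^2\eta\ \text{ on }[L',L''],\qquad|y_\pm(L'')|^2\lesssim t^2\eta/D.
$$
The barrier contributes $\lesssim t^2D\varepsilon\le t^2/D$ to $\|y_\pm\|^2$. The other solutions satisfy $|y_\theta|^2=o(\eta)$ on it, so it contributes $o(1)$ to their squared norms.

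(v) \emph{The new tails.} At each open end, the set $\Theta_+\cup\{\theta_-\}$ is $(G,\sigma)$-dense with $G\lesssim1/\eta$. Indeed, $|k(\theta_+)-k(\theta_-)|\asymp\Delta$. So $O(1/\Delta)$ steps bring the relative phase of $\theta_+$ and $\theta_-$ within $o(1)$ of any target. At most $G_0$ further steps adjust the phases of $\Theta_+$ within $\sigma/2$, and they change the relative phase by $o(1)$.

Apply Lemma \ref{Ltail} to this set, from the site $L''$ and the index $N''$. If the left end is open, apply it also from $L_\ell$, starting at the first index with $s_n\ge1/\eta$. In both cases $s_N+G\lesssim1/\eta$. By Lemma \ref{Ltail}(c), the right tails of $y_\pm$ have squared norm $\lesssim t^2/D$. By \eqref{eta}, all the other new tails have squared norm $o(1)$.

(vi) \emph{Conclusion.} We have obtained a stage. The solutions $y_\theta$ with $\theta\ne\theta_1$ have changed by $o(1)$, and
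$$
\|y_++y_--2y\|^2\lesssim t^{-2}+t^2/D+o(1).
$$
This can be made arbitrarily small. The vectors $y_\pm$ belong to distinct eigenvalues, so they are orthogonal for the real scalar product $\langle y,y'\rangle:=\sum_x\re(\bar yy')$. In particular, they are bounded, and \eqref{old} gives $\langle y_\pm,y\rangle=1+o(1)$. Hence $\|y_\pm\|^2=\langle y_\pm,y_++y_-\rangle$ is arbitrarily close to $2$.

Finally, the new defects have $s_n\ge\varepsilon/\eta$. So Lemma \ref{Ltail}(b) gives $|x_n|\le\Gamma's_n$, with $\Gamma'$ depending on $t,D,\varepsilon$ but not on $R$. The last claim follows for large $R$, as in Lemma \ref{Lchange}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{Topt}]
Start with the stage in which $\Theta=\varnothing$ and, at each open end, $w_n$ is placed at distance $n$ from the origin for all large $n$. Let $J_1,J_2,\dots$ be a base of open arcs of $J$.

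In round $m$, we add two points of $J_m$ to $\Theta$ by Lemma \ref{Lchange}. The first one is never split. The second one becomes the root of a binary tree. We then apply Lemma \ref{Lsplit} once to each current leaf of the $m$ trees. Throughout round $m$, the coin is left unchanged on $[-m,m]$.

The coins converge pointwise, so the walks converge strongly to a walk $U$. Its coin satisfies $\delta_\star^\downarrow\le w^\star$ and the additional properties (a) and (b).

Choose the errors in the successive operations small enough. Then the eigenvector at each unsplit point converges to a nonzero vector, which is an eigenvector of $U$. So the eigenvalues of $U$ are dense in $J$.

Next, consider the tree rooted in $J_m$, with the solution at the root normalised. At the end of the round in which it has $2^i$ leaves, let $\varphi_i:=2^{-i}\sum_{\text{leaves}}y_\theta$. By Lemma \ref{Lsplit}, the errors can also be chosen so that:
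\begin{itemize}
\item $(\varphi_i)$ converges in norm to some $\varphi$;
\item $2^{i-1}\le\|y_\theta\|^2\le2^{i+1}$ for each leaf of generation $i$;
\item these leaves lie in the interiors of disjoint closed arcs of $J_m$, of length at most $4^{-i}$, each of which contains all the descendants of its leaf.
\end{itemize}
Let $\mu_i$ be the spectral measure of $\varphi_i$ for the walk at that time, normalised to have mass $\|\varphi_i\|^2$. It consists of $2^i$ atoms with masses in $[2^{-i-1},2^{-i+1}]$. So, for $i'\ge i$, the measure $\mu_{i'}$ has mass at least $1/2$, is carried by the arcs of generation $i$, and gives each of them a mass at most $2^{1-i}$.

By strong convergence, the $\mu_i$ converge weakly to the spectral measure $\mu$ of $\varphi$ for $U$, and $\mu$ inherits these three properties. Hence $\mu$ is nonzero, has no atom, and is carried by a subset of $J_m$ of Lebesgue measure zero. Thus, the closed set $\sigma_{\rm sc}(U)$ meets every $J_m$, and so it contains $J$.
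\end{proof}

\end{document}
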